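\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{claim*}{Claim}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\def\C{\mathfrak{C}}
\def\M{\mathcal{M}}
\def\K{\mathcal{K}}
\def\TT{\mathbb{T}}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\EL}{EL}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\GalKP}{Gal_{KP}}
\DeclareMathOperator{\cl}{cl}

\title{Ramsey degrees and profinite Ellis groups in NIP theories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that every small NIP theory has profinite Ellis group, and that every $\aleph_0$-categorical NIP theory has separately finite externally definable elementary embedding Ramsey degree. Both results come from counting minimal subflows of local type spaces. For arbitrary theories, we sharpen the dynamical description of this degree due to Krupi\'nski, Lee and Moconja: we compute the degree exactly, and show that it is finite iff the square of the relevant type space has finitely many minimal subflows. Countably many minimal subflows suffice to make the canonical Hausdorff quotient of the Ellis group profinite. We also construct an $\aleph_0$-categorical theory whose Ellis group is not profinite, and a small NIP theory with an infinite local Ellis group. The latter answers a question of the same authors.
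\end{abstract}

\maketitle

\section{Introduction}

The Ellis group of a complete theory $T$ is the Ellis group of the action of $\Aut(\C)$ on the global types of an enumeration of a monster model $\C$. It does not depend on $\C$ \cite{KNS}, and it maps onto the Kim--Pillay Galois group $\GalKP(T)$ \cite{KPRz}. Krupi\'nski, Lee and Moconja \cite{KLM} asked for which theories it is profinite, and brought Ramsey theory to bear on the question. They work with the spaces $S_{r,\Delta}(p)$ of $\Delta$-types over $p(\C)$ consistent with $r$, where $\Delta$ is a finite set of formulae and $r,p$ are complete types over $\emptyset$. We call these spaces \emph{local flows}. Consider the following conditions, labelled as in \cite{KLM}.
\begin{enumerate}
\item[(A)] The Ellis group of $T$ is profinite.
\item[(C)] Every local flow has finite Ellis group.
\item[(D)] The Ellis semigroup of every local flow has an element with finite image.
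\end{enumerate}
By \cite[Theorems 1(iii) and 3]{KLM}, we have (D) $\Rightarrow$ (C) $\Rightarrow$ (A), and (D) is equivalent to $T$ having \emph{separately finite externally definable elementary embedding Ramsey degree} (sep.\ fin.\ $EDEERdeg$). This criterion was verified there for stable theories and for theories covered by known structural Ramsey theorems. It has since been extended to $0$-dimensional ambits \cite{KLM2}.

Our first result refines the criterion. Let $u$ be an idempotent in a minimal left ideal $\M$ of the Ellis semigroup, let $K=u\M$ be the Ellis group of $T$, and let $K/H(K)$ be its canonical Hausdorff quotient. All notions are recalled in Section \ref{s:prelim}.

\begin{thm}\label{T1}
Let $T$ be a complete theory.
\begin{enumerate}[label=(\roman*)]
\item The Ramsey degree of a local flow $X=S_{r,\Delta}(p)$ equals the number of classes into which the $\Delta$-types from $uX$ divide $p(\C)$. It is finite iff $X^2$ has finitely many minimal subflows.
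\item Suppose that $X^2$ has at most countably many minimal subflows for every local flow $X$. Then $K/H(K)$ and $\GalKP(T)$ are profinite. If $T$ has NIP, then $K$ is profinite.
\end{enumerate}
\end{thm}

Item (i) replaces the exponential estimates of \cite[Corollary 3.21]{KLM} by an equality. It also shows that sep.\ fin.\ $EDEERdeg$ implies the hypothesis of (ii). Our main result says that under NIP no Ramsey-theoretic assumption is needed: it is enough to count types over $\emptyset$.

\begin{thm}\label{T2}
Let $T$ have NIP, and let $\Delta$ be a finite set of formulae.
\begin{enumerate}[label=(\roman*)]
\item If $T$ is $\aleph_0$-categorical, then $S_\Delta(\C)$ has finitely many minimal subflows, and $T$ has sep.\ fin.\ $EDEERdeg$. If $T$ eliminates quantifiers in a finite relational language, then its Ellis group is finite.
\item If $T$ is small, then $S_\Delta(\C)$ has at most countably many minimal subflows, and the Ellis group of $T$ is profinite.
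\end{enumerate}
\end{thm}

Kim \cite{Kim} proved that $\GalKP(T)$ is profinite when $T$ is small, and item (ii) lifts this to the Ellis group under NIP. For \emph{amenable} NIP theories the two groups are isomorphic \cite[Theorem 0.7]{KNS}, so the point is that amenability is not assumed. A minimal subflow then need not contain a Lascar-invariant type. We use Baire category in $\Aut(\C)$ to find a substitute for such a type, and with its help we attach to each minimal subflow a single finitary type that determines it.

Smallness cannot be omitted, since there are NIP theories with $\GalKP(T)$ a circle \cite[Example 5.12]{KLM}. The next theorem shows that NIP cannot be omitted from either item, and that (i) does not extend to small theories.

\begin{thm}\label{T3}
\begin{enumerate}[label=(\roman*)]
\item There is an $\aleph_0$-categorical, extremely amenable theory whose Ellis group is not profinite.
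\item There is a small NIP theory which satisfies (A) but not (C).
\end{enumerate}
\end{thm}

Item (i) also shows that extreme amenability does not imply sep.\ fin.\ $EDEERdeg$, as expected at the end of \cite[Section 5]{KLM}. Item (ii) answers \cite[Question 5.14(i)]{KLM}. A counterexample among abstract ambits is given in \cite{KLM2}, where the question is left open for theories.

Section \ref{s:prelim} fixes notation and collects the tools. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{s:degree}, \ref{s:nip} and \ref{s:examples}, respectively. We end with two questions that we could not settle.

\medskip

Several ingredients come from earlier work. Theorem \ref{T2} uses the bound on teaching sets of Chen, Cheng and Tang \cite{CCT}, whose model-theoretic use goes back to \cite{EK,BKS}. The last step in the proof of Theorem \ref{T2}(ii) adapts the classical argument that an invariant type in a NIP theory is determined by its Morley sequence (see \cite{Sim}). That Ellis groups of tame flows are Hausdorff is due to Chernikov, Gannon and Krupi\'nski \cite{CGK} in the metrizable case, and to Basso and Zucker \cite[Theorem 11.7]{BZ} in general. We include a short direct proof of the case we need. Theorem \ref{T3}(i) uses Hrushovski's predimension method, which Evans, Hubi\v{c}ka and Ne\v{s}et\v{r}il \cite{EHN} used to obtain $\aleph_0$-categorical structures with infinite Ramsey degrees; see \cite{BHJN} for other such structures. Cardinality bounds for Ellis groups of theories are studied in \cite{KNS,Hr}, and Ellis groups of definable groups under NIP in \cite{St}.

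\section{Preliminaries and first observations}\label{s:prelim}

\subsection{Model theory}

Throughout, $T$ is a complete one-sorted theory, $\C$ is a monster model, $G=\Aut(\C)$ and $G_A=\Aut(\C/A)$. A \emph{model} is an elementary submodel of $\C$ of size below the degree of saturation. The letters $a,b,c$ and $x,y$ stand for finite tuples of elements and of variables. The clopen set of global types containing a formula $\psi$ is denoted by $[\psi]$. The theory $T$ is \emph{small} if its language is countable and every $S_n(T)$ is countable. A small theory has a countable $\aleph_0$-saturated model.

\begin{fact}[\cite{CK}, \cite{Sim}]\label{f:forking}
Let $T$ have NIP and let $N$ be a model. A formula forks over $N$ iff it divides over $N$. A global type does not fork over $N$ iff it is $N$-invariant.
\end{fact}

\begin{lemma}\label{l:fixed}
Let $T$ have NIP and let $N$ be a model. Every non-empty closed $G_N$-invariant subset $F$ of a power $S_x(\C)^I$ contains a point fixed by $G_N$.
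\end{lemma}

\begin{proof}
Suppose first that $I$ is finite. Let $\Sigma$ be the set of formulae over $\C$ which hold throughout the preimage of $F$ in $S_{(x_i)_{i\in I}}(\C)$. This set is consistent, closed under conjunction and $G_N$-invariant, so none of its members divides over $N$. By Fact \ref{f:forking}, $\Sigma$ extends to an $N$-invariant global type, whose image in $F$ is fixed. For arbitrary $I$, apply this to the finite projections of $F$ and use compactness.
\end{proof}

Let $\Delta$ be a finite set of formulae $\varphi(x,y)$. We regard $S_\Delta(\C)$ as a closed subset of $2^{\Delta\times\C^{|y|}}$, with $(gw)(\varphi,a)=w(\varphi,g^{-1}a)$. For $r\in S_x(T)$ and $p\in S_y(T)$, the \emph{local flow} $S_{r,\Delta}(p)\subseteq 2^{\Delta\times p(\C)}$ consists of the $\Delta$-types over $p(\C)$ consistent with $r$. Up to dummy variables, these are the flows $S_{\bar c,\Delta}(p)$ of \cite{KLM}. The flows $S_{\bar c,\Delta}(\bar p)$ with several types embed into finite products of them, so using one type does not affect (C) or (D).

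Let $X=S_{r,\Delta}(p)$. Any $w_1,\dots,w_n\in X$ and $\varphi_1,\dots,\varphi_n\in\Delta$ define a coloring
\[
p(\C)\to 2^n,\qquad a\mapsto (w_i(\varphi_i,a))_{i\leq n}.
\]
The \emph{Ramsey degree} of $X$ is the least $l$ such that, for each such coloring and each finite $B\subseteq p(\C)$, some conjugate of $B$ receives at most $l$ colors. It is infinite if there is no such $l$. By definition, $T$ has sep.\ fin.\ $EDEERdeg$ iff all these degrees are finite \cite[Definition 3.18]{KLM}.

\subsection{Topological dynamics}

Our references are \cite{Gl} and \cite[Section 2]{KLM}. Let $E=\EL(S_{\bar z}(\C))$, where $\bar z$ has length $\omega$. This is the Ellis semigroup of $T$ by \cite[Corollary 2.16]{KLM}. Fix a minimal left ideal $\M$ of $E$ and an idempotent $u\in\M$, and put $K=u\M$.

The group $K$ carries the \emph{$\tau$-topology}: $k\in\cl_\tau(B)$ iff $k=\lim g_ib_i$ for some nets $b_i\in B$ and $g_i\in G$ with $g_i\to u$. All topological terms about $K$ refer to this topology. It is quasi-compact and $T_1$, and multiplication is separately continuous. There is a least closed normal subgroup $H(K)$ with Hausdorff quotient, and $K/H(K)$ is a compact topological group.

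Call a flow \emph{admissible} if it is obtained from $S_{\bar z}(\C)$ by taking products, subflows and factors. The semigroup $E$ acts on every admissible flow $X$, compatibly with flow homomorphisms, and $K$ acts on $uX$. Each point of $uX$ lies in a minimal subflow, and each minimal subflow meets $uX$ in exactly one $K$-orbit. We write $K_w$ for the stabilizer of $w\in uX$.

\begin{lemma}\label{l:closed}
Let $X',X$ be admissible, let $R\subseteq X'\times X$ be closed and $G$-invariant, and let $z\in uX'$ and $w\in X$. Then $B=\{k\in K: (z,kw)\in R\}$ is closed.
\end{lemma}

\begin{proof}
If $k=\lim g_ib_i$ with $g_i\to u$ and $b_i\in B$, then $(z,kw)=\lim g_i(z,b_iw)\in R$.
\end{proof}

\begin{lemma}\label{l:directed}
The groups $K_w$, for $X$ a local flow and $w\in uX$, are closed, form a downward directed family, and have intersection $\{u\}$.
\end{lemma}

\begin{proof}
They are closed by Lemma \ref{l:closed}. Let $w_i\in uS_{r_i,\Delta_i}(p_i)$ for $i=1,2$, written in disjoint variables. Choose a global type $q$ inducing both $w_1$ and $w_2$. Replacing $q$ by $uq$, we may assume $uq=q$. Let $r$ be its restriction to $\emptyset$, let $p$ complete $p_1\cup p_2$, and let $w\in uS_{r,\Delta_1\cup\Delta_2}(p)$ be induced by $q$. The natural flow homomorphisms send $w$ to $w_1$ and $w_2$, so $K_w\subseteq K_{w_1}\cap K_{w_2}$. Finally, if $k$ lies in every $K_w$, then $k=ku$ agrees with $u$ on all local flows, and hence on $S_{\bar z}(\C)$.
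\end{proof}

\subsection{Set systems}

A set \emph{splits} $S$ if both it and its complement meet $S$. A sequence of subsets of $S$ is \emph{independent} if each of its terms splits every atom of the Boolean algebra generated by the earlier terms. Under NIP, the set systems $S_\Delta(\C)$ and $S_{r,\Delta}(p)$ have finite VC-dimension and finite dual VC-dimension.

\begin{lemma}\label{l:split}
Let $\mathcal F$ be a family of subsets of a non-empty set $S$ with no infinite independent sequence, and let $n\geq1$. Then $S$ has a finite partition into non-empty Boolean combinations of members of $\mathcal F$ such that, for any $n$ members of $\mathcal F$, some piece is split by none of them.
\end{lemma}

\begin{proof}
For $n=1$, take the atoms generated by a finite independent sequence which cannot be extended. To pass from $n$ to $n+1$, take a partition for $1$, and apply the case $n$ inside each piece.
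\end{proof}

\begin{fact}[\cite{CCT}; see also {\cite[Section 3]{BKS}}]\label{f:teach}
For every $d$ there is $k\geq 1$ with the following property. If $A$ is finite and $\emptyset\neq\mathcal C\subseteq 2^A$ has VC-dimension at most $d$, then there are $f\in\mathcal C$ and $A_0\subseteq A$ with $|A_0|\leq k$ such that no other member of $\mathcal C$ agrees with $f$ on $A_0$.
\end{fact}

\section{Ramsey degrees and minimal subflows}\label{s:degree}

\begin{proposition}\label{p:degree}
Let $X=S_{r,\Delta}(p)$. For $a,a'\in p(\C)$, write $a\sim a'$ if $w(\varphi,a)=w(\varphi,a')$ for all $w\in uX$ and $\varphi\in\Delta$. The Ramsey degree of $X$ is the number of $\sim$-classes if this number is finite, and is infinite otherwise.
\end{proposition}

\begin{proof}
Consider a coloring given by $w_i$ and $\varphi_i$, $i\leq n$, and a finite $B\subseteq p(\C)$. Choose $g\in G$ such that $gw_i$ and $uw_i$ agree on $\Delta\times B$ for all $i$. For $a\in B$, the color of $g^{-1}a$ depends only on the $\sim$-class of $a$. This gives the upper bound.

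Conversely, let $A$ be a finite set of pairwise inequivalent tuples. Choose $\bar w\in (uX)^n$ and $\bar\varphi\in\Delta^n$ which define a coloring injective on $A$. The set $U$ of all $\bar v\in X^n$ for which $\bar v,\bar\varphi$ define a coloring injective on $A$ is an open neighborhood of $\bar w$. The orbit closure of $\bar w$ is minimal, so it is contained in $FU$ for some finite $F\subseteq G$. Put $B=FA$. For each $g\in G$ there is $h\in F$ with $h^{-1}g^{-1}\bar w\in U$. This says that the coloring given by $\bar w,\bar\varphi$ is injective on $ghA\subseteq gB$. So every conjugate of $B$ receives at least $|A|$ colors.
\end{proof}

\begin{lemma}\label{l:cosets}
Let $X$ be admissible.
\begin{enumerate}[label=(\roman*)]
\item For $w\in uX$, the double cosets of $K_w$ in $K$ are closed, and there are at most as many of them as there are minimal subflows of $X^2$.
\item $uX$ is finite iff $X^2$ has finitely many minimal subflows.
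\end{enumerate}
\end{lemma}

\begin{proof}
(i) The sets $\{k\in K:(w,kw)\in Z\}$, for $Z$ a minimal subflow of $X^2$, are pairwise disjoint and cover $K$. They are closed by Lemma \ref{l:closed}. The pairs $(w,kw)$ and $(w,k'w)$ lie in the same minimal subflow iff they are in the same $K$-orbit, that is, iff $k'\in K_wkK_w$.

(ii) Every minimal subflow of $X^2$ meets $(uX)^2$, which gives one direction. Suppose that $X^2$ has finitely many minimal subflows. Then so does $X$, and hence $uX$ consists of finitely many $K$-orbits. By (i), each $K_w$ is open. By quasi-compactness it has finite index, so each orbit is finite.
\end{proof}

The next statement is a special case of the results of \cite{CGK,BZ} mentioned in the introduction.

\begin{proposition}\label{p:hausdorff}
If $T$ has NIP, then $K$ is Hausdorff.
\end{proposition}

\begin{proof}
Let $k_0\neq k_1$ be in $K$. By Lemma \ref{l:directed}, there are a local flow $X\subseteq 2^\Omega$ and $w\in uX$ with $k_0w\neq k_1w$. By symmetry, we may assume that
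\[
S=\{o\in\Omega:(k_0w)(o)=0,\ (k_1w)(o)=1\}
\]
is non-empty. Apply Lemma \ref{l:split} with $n=1$ to the subsets of $S$ cut out by the members of $uX$. We obtain non-empty $S_1,\dots,S_l\subseteq S$ such that every member of $uX$ is constant on some $S_j$. Each $S_j$ has the form $\{o\in\Omega:\bar z(o)\in\Sigma\}$ with $\bar z\in(uX)^m$ and $\Sigma\subseteq2^m$.

For $i=0,1$, let $D_i$ be the set of all $k\in K$ such that $kw$ has constant value $i$ on some $S_j$. The condition ``$\bar z'(o)\in\Sigma$ implies $w'(o)=i$, for all $o\in\Omega$'' on $(\bar z',w')\in X^m\times X$ is closed and $G$-invariant. So $D_0$ and $D_1$ are closed by Lemma \ref{l:closed}. They cover $K$, while $k_0\notin D_1$ and $k_1\notin D_0$. Their complements separate $k_0$ from $k_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(i) The relation $\sim$ has finitely many classes iff $uX$ is finite. Now apply Proposition \ref{p:degree} and Lemma \ref{l:cosets}(ii).

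(ii) Let $\bar K=K/H(K)$, with identity component $\bar K^0$. Take a local flow $X$ and $w\in uX$. The image $\bar K_w$ of $K_w$ is a compact subgroup of $\bar K$. By Lemma \ref{l:cosets}(i), the compact Hausdorff space $\bar K_w\backslash\bar K/\bar K_w$ is countable, and so totally disconnected. Therefore $\bar K^0\subseteq\bar K_w$.

Thus a coset $kH(K)\in\bar K^0$ is a closed subset of $K$ which meets every $K_w$. By Lemma \ref{l:directed} and quasi-compactness, it contains $u$. So $\bar K^0$ is trivial and $\bar K$ is profinite. Then $\GalKP(T)$ is profinite by \cite[Theorem 3]{KLM}. Under NIP, $K=\bar K$ by Proposition \ref{p:hausdorff}.
\end{proof}

\section{Counting minimal subflows under NIP}\label{s:nip}

In this section $T$ has NIP. Fix a finite set $\Delta$ of formulae $\varphi(x,y)$, and let $k$ be given by Fact \ref{f:teach} for the VC-dimension of $S_\Delta(\C)$. A \emph{pattern} is a conjunction $\pi(x,a)$ of $k$ instances or negated instances of formulae from $\Delta$. All patterns are instances of finitely many formulae $\pi$. A pattern \emph{occurs} in a subflow $Y\subseteq S_\Delta(\C)$ if some member of $Y$ implies it. This depends only on $\pi$ and $\tp(a)$.

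\begin{lemma}\label{l:pattern}
If $Y_1,\dots,Y_n$ are distinct minimal subflows of $S_\Delta(\C)$, $n\geq 1$, then some pattern occurs in exactly one of them.
\end{lemma}

\begin{proof}
The $Y_i$ are compact and pairwise disjoint, so their restrictions to some finite $A\subseteq\Delta\times\C^{|y|}$ are pairwise disjoint. Apply Fact \ref{f:teach} to the union of these restrictions. The resulting $f{\upharpoonright}A_0$, padded to length $k$ with further values of $f$, is the required pattern.
\end{proof}

\subsection{$\aleph_0$-categorical theories}

\begin{proposition}\label{p:finite}
If $T$ is $\aleph_0$-categorical, then $S_\Delta(\C)$ has at most $(2|\Delta|)^k\,|S_{k|y|}(T)|$ minimal subflows.
\end{proposition}

\begin{proof}
Take any $n$ distinct minimal subflows. By repeated use of Lemma \ref{l:pattern}, we can list them as $Y_1,\dots,Y_n$ and find patterns $\pi_1,\dots,\pi_n$ such that $\pi_i$ occurs in $Y_i$ but in no $Y_j$ with $j>i$. These patterns are pairwise non-conjugate, and the stated number bounds the number of patterns up to conjugacy.
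\end{proof}

\subsection{Small theories}

Assume now that $T$ is small, and fix a countable $\aleph_0$-saturated model $M$. The closed set $L$ below is our substitute for an invariant type.

\begin{proposition}\label{p:L}
Let $Y$ be a minimal subflow of $S_\Delta(\C)$. There is a non-empty closed $G_M$-invariant set $L\subseteq S_x(\C)$, all of whose members have their $\Delta$-part in $Y$, with the following properties. Call a clopen subset of $S_x(\C)$ \emph{large} if it meets $L$.
\begin{enumerate}[label=(L\arabic*)]
\item For every large $W$ there is a finite tuple $b$ such that
\[
W\cap[\psi(x,a)\leftrightarrow\psi(x,a')]
\]
is large whenever $\psi$ is a formula without parameters and $a\equiv_N a'$ for some $\aleph_0$-saturated model $N$ containing $b$.
\item If $W_1,\dots,W_l$ are large and a pattern $\pi(x,a)$ occurs in $Y$, then there is $a'\equiv a$ such that all the sets $W_j\cap[\pi(x,a')]$ are large.
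\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: a map $s\colon G\to S_x(\C)$.} In $\EL(S_x(\C))$, consider
\[
E_M=\bigcap_{A\subseteq\C\text{ finite}}\overline{\{g\in G:g^{-1}A\subseteq M\}}.
\]
This set is closed and $G$-invariant, and it is non-empty because $M$ is $\aleph_0$-saturated. So it contains a minimal left ideal $\mathcal I$. Let $v\in\mathcal I$ be an idempotent. For $\rho\in G_M$ and $q\in S_x(\C)$, the types $gq$ and $g\rho q$ agree over $A$ whenever $g^{-1}A\subseteq M$. Hence
\begin{equation}\label{e:rho}
v\rho=v\qquad\text{for all }\rho\in G_M.
\end{equation}

The ideal $\mathcal I$ is a subflow of a power of $S_x(\C)$. By Lemma \ref{l:fixed}, there is $m\in\mathcal I$ with $\rho m=m$ for all $\rho\in G_M$. Choose $q_0\in vS_x(\C)$ with $\Delta$-part in $Y$, and define
\[
s(g)=gm\,(vgm)^{-1}q_0,
\]
where the inverse is taken in the group $v\mathcal I$. The $\Delta$-part of $s(g)$ lies in $Y$, and:
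\begin{enumerate}[label=(\alph*)]
\item $v\,s(g)=q_0$;
\item $s(g)$ is $gM$-invariant, since $gm$ is fixed by $G_{gM}=gG_Mg^{-1}$;
\item $s(\rho g)=\rho s(g)$ for $\rho\in G_M$, by \eqref{e:rho}.
\end{enumerate}

\emph{Step 2: the set $L$.} Give $G$ the topology of pointwise convergence, with basic open sets $\{g:gb_0=b\}$. It is a Baire space, since the union of a countable chain of finite elementary maps extends to an automorphism. The clopen sets $W\subseteq S_x(\C)$ with $s^{-1}[W]$ meager form a proper ideal. Let $L$ be the complement of their union. By compactness, $L$ is non-empty, and
\[
W\text{ meets }L\iff s^{-1}[W]\text{ is non-meager}.
\]
The set $L$ is contained in the closure of $s[G]$, so its members have their $\Delta$-parts in $Y$. It is $G_M$-invariant by (c).

\emph{Step 3: (L1).} Let $W$ be large. By the Banach category theorem, there is a non-empty basic open set $O=\{g:gb_0=b\}$ such that $s^{-1}[W]$ is non-meager in every non-empty open subset of $O$. We show that this $b$ works.

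Let $N\supseteq b$ be $\aleph_0$-saturated and let $a\equiv_Na'$. Take $g_0\in O$. As $M$ is countable, $N$ contains a conjugate of $g_0M$ over $b$. So there is $g_1\in O$ with $g_1M\subseteq N$, and then $g_1^{-1}a\equiv_Mg_1^{-1}a'$. Consider the non-empty open set
\[
O'=\{g\in O:g^{-1}(aa')=g_1^{-1}(aa')\}.
\]
For $g\in O'$ we have $a\equiv_{gM}a'$, so $\psi(x,a)\leftrightarrow\psi(x,a')$ belongs to $s(g)$ by (b). Since $s^{-1}[W]\cap O'$ is non-meager, (L1) follows.

\emph{Step 4: (L2).} As $Y$ is minimal, we may replace $a$ by a conjugate and assume that $\pi(x,a)\in q_0$. For each $j$, there are only countably many sets $s^{-1}[W_j\cap[\pi(x,a')]]$ with $a'\subseteq M$. Choose $g_j\in s^{-1}[W_j]$ outside all those which are meager.

By (a), $\pi(x,a)\in v\,s(g_j)$ for all $j$. Since $v\in E_M$, there is $g\in G$ such that $a':=g^{-1}a\subseteq M$ and $\pi(x,a)\in g\,s(g_j)$ for all $j$. So $s(g_j)\in W_j\cap[\pi(x,a')]$. By the choice of $g_j$, this clopen set is large.
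\end{proof}

\begin{proposition}\label{p:countable}
$S_\Delta(\C)$ has at most countably many minimal subflows.
\end{proposition}

\begin{proof}
By NIP, there is $n$ such that for no pattern $\pi(x,a)$ and no indiscernible sequence $(c_i)_{i\geq1}$ does $\pi(c_i,a)$ hold for all odd $i\leq n$ and fail for all even $i\leq n$.

We attach a code to each minimal subflow $Y$. Take $L$ from Proposition \ref{p:L}. By NIP, the subsets of $L$ defined by patterns contain no infinite independent sequence. So Lemma \ref{l:split} gives large sets $W_1,\dots,W_l$ such that
\begin{equation}\label{e:cells}
\text{for any $n+1$ patterns, some $W_j\cap L$ is split by none of them.}
\end{equation}
Choose a finite tuple $b$ which satisfies (L1) for all the $W_j$. Choose an $\aleph_0$-saturated model $N$ containing $M$, $b$ and the parameters of the $W_j$. By Lemma \ref{l:fixed}, each $W_j\cap L$ contains an $N$-invariant type $q_j$. Put $\bar q=q_1\otimes\dots\otimes q_l$, and let $\bar c_1,\dots,\bar c_n$ begin a Morley sequence in $\bar q$ over $N$, where $\bar c_i=(c_{i,1},\dots,c_{i,l})$. The \emph{code} of $Y$ is
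\[
\bigl(l,\ |b|,\ \tp(b,\bar c_1,\dots,\bar c_n)\bigr).
\]
As $T$ is small, there are only countably many codes. It remains to show that distinct minimal subflows have distinct codes.

Suppose that $Y\neq Y'$ have the same code. By Lemma \ref{l:pattern} and symmetry, we may assume that some pattern $\pi(x,a)$ occurs in $Y$ but not in $Y'$. Keep the above notation for $Y$. After applying an automorphism to the data for $Y'$, we have an $\aleph_0$-saturated model $N'\supseteq b$ and an $N'$-invariant type $\bar q'=q_1'\otimes\dots\otimes q_l'$ such that:
\begin{itemize}
\item the $\Delta$-part of each $q'_j$ lies in $Y'$;
\item the same tuples $\bar c_1,\dots,\bar c_n$ begin a Morley sequence in $\bar q'$ over $N'$.
\end{itemize}
Let $(N^i,\bar q^i)$ be $(N,\bar q)$ for odd $i$, and $(N',\bar q')$ for even $i$.

By (L2), there is $a_0\equiv a$ such that all the sets $W_j\cap[\pi(x,a_0)]$ are large. We choose $a_1,\dots,a_n$ so that
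\begin{equation}\label{e:chain}
a_i\equiv_{N^i\bar c_{<i}}a_{i-1}\qquad\text{and}\qquad\bar c_i\models\bar q^i{\upharpoonright}N^i\bar c_{<i}a_i.
\end{equation}
Given $a_{i-1}$, let $\bar d$ realize $\bar q^i{\upharpoonright}N^i\bar c_{<i}a_{i-1}$. Some automorphism $\sigma$ fixing $N^i\bar c_{<i}$ pointwise sends $\bar d$ to $\bar c_i$. Since $\bar q^i$ is $N^i$-invariant, $a_i=\sigma a_{i-1}$ satisfies \eqref{e:chain}.

By \eqref{e:cells}, there is $j$ such that each of $\pi(x,a_0),\dots,\pi(x,a_n)$ has a constant truth value on $W_j\cap L$. For $\pi(x,a_0)$ this value is ``true''. Both $N$ and $N'$ contain $b$, so (L1) and \eqref{e:chain} show that $\pi(x,a_{i-1})$ and $\pi(x,a_i)$ have the same value. Hence $\pi(x,a_i)\in q_j$ for all $i$. On the other hand, $\neg\pi(x,a_i)\in q'_j$ for all $i$, because $a_i\equiv a$ and the pattern does not occur in $Y'$.

By \eqref{e:chain}, $\pi(c_{i,j},a_i)$ holds iff $i$ is odd. Also by \eqref{e:chain}, $a_n\equiv_{\bar c_i}a_i$. So $\pi(c_{i,j},a_n)$ holds iff $i$ is odd, for $1\leq i\leq n$. But $c_{1,j},\dots,c_{n,j}$ begin a Morley sequence in $q_j$, which contradicts the choice of $n$.
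\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The statements about minimal subflows are Propositions \ref{p:finite} and \ref{p:countable}. They also apply to $S_\Delta(\C)^2$, which is $S_{\Delta'}(\C)$ for $\Delta'=\{\varphi(x,y),\varphi(x',y):\varphi\in\Delta\}$. The square of a local flow $S_{r,\Delta}(p)$ is a factor of a subflow of $S_\Delta(\C)^2$, so each of its minimal subflows is the image of a minimal subflow of $S_\Delta(\C)^2$. Theorem \ref{T1} now gives sep.\ fin.\ $EDEERdeg$ in case (i), and profiniteness of $K$ in case (ii).

Finally, suppose that $T$ eliminates quantifiers in a finite relational language whose arities are at most $m+1$, with $m\geq1$. By \cite[Corollary 2.17]{KLM}, $K$ is the Ellis group of $S_m(\C)$. This flow is $S_\Delta(\C)$ for a finite set $\Delta$ of atomic formulae. So $uS_m(\C)$ is finite by Lemma \ref{l:cosets}(ii), and $K$ is finite by \cite[Fact 2.1]{KLM}.
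\end{proof}

\section{Examples and questions}\label{s:examples}

The first example proves Theorem \ref{T3}(ii). It also shows that the hypothesis of Theorem \ref{T1}(ii) is strictly weaker than sep.\ fin.\ $EDEERdeg$.

\begin{example}\label{ex:tree}
Let $T$ be the theory of the binary tree $(2^{<\omega},\leq,P)$, where $P$ is the set of nodes of even length. It is interpretable in a pure tree (attach a new leaf to each node in $P$), so it has NIP \cite{Par}. Consider a finite tuple which contains the root and is closed under the meet $\wedge$. By back-and-forth, its type is determined by its order relation, by which entries lie in $P$, and by the distances in $\omega\cup\{\infty\}$ between comparable entries. So $T$ is small, and (A) holds by Theorem \ref{T2}(ii).

Let $p$ be the type of an element of $P$ at infinite distance from the root. Put $\varphi(x,y)=P(x\wedge y)$ and $X=S_{p,\{\varphi\}}(p)$. Every $q\in S_p(\C)$ determines a branch $\beta(q)\in2^\omega$, formed by the standard nodes below $x$. The map $\beta\colon S_p(\C)\to2^\omega$ is a flow epimorphism.

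Suppose that $\beta(q)$ and $\beta(q')$ have a longest common initial segment of length $n$. Take $a,a'\models p$ whose branches meet $\beta(q)$ in initial segments of lengths $n+1$ and $n+2$, respectively. Then $q$ gives different truth values to $\varphi(x,a)$ and $\varphi(x,a')$, whereas $q'$ gives them the same value. So $\beta$ factors through $X$.

The group $G$ acts on $2^\omega$ through the whole compact group $\Aut(2^{<\omega})$, which is therefore the Ellis group of $2^\omega$. It is infinite, and it is a quotient of the Ellis group of $X$ \cite[Facts 2.3 and 2.5]{KLM}. Hence (C) fails.
\end{example}

The second example proves Theorem \ref{T3}(i). We add relations of growing arity which force a minimal flow of circle-valued colorings to be invariant under rotation.

\begin{example}\label{ex:circle}
We use a predimension construction; see \cite{W,EHN} for the general method. The language has a graph relation $R$ and relations $R_n$, $n<\omega$, of strictly increasing arities, which hold only of tuples with distinct entries. Each $R_n$ has an integer weight $\lambda_n>0$. The arities and weights are chosen below. For a finite structure $A$, put
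\[
\delta(A)=|A|-\sum_n\lambda_n|R_n^A|.
\]
Let $\K$ be the class of finite $A$ such that $|A'|<2^{\delta(A')}$ for all $A'\subseteq A$. In particular, $\delta\geq1$ on non-empty members of $\K$. Say that a finite $A\subseteq B$ is \emph{closed} in $B$, written $A\leq B$, if $\delta(A)<\delta(A')$ for all finite $A'$ with $A\subsetneq A'\subseteq B$. Since $\delta$ is submodular, $\leq$ is transitive, and $A\leq B$ implies $A\cap C\leq C$ for $C\subseteq B$.

Let $B,B'\in\K$ have a common closed substructure, and let $D$ be their free amalgam over it. Then $B,B'\leq D$. If $C\subseteq D$ is contained in neither $B$ nor $B'$, then $\delta(C)$ exceeds both $\delta(C\cap B)$ and $\delta(C\cap B')$, so $|C|<2^{\delta(C)}$. Thus $D\in\K$.

Hence $(\K,\leq)$ has a countable generic structure. Its finite substructures lie in $\K$, it contains a closed copy of each member of $\K$, and isomorphisms between its finite closed subsets extend to automorphisms. Each $n$-element subset lies in a closed set with $\delta\leq n$, and so of size less than $2^n$. There are only finitely many structures of each size, so the theory $T$ of the generic structure is $\aleph_0$-categorical.

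Let $a$ enumerate a finite closed set. Requiring that the free amalgam of $a$ and $B$ over $\emptyset$ be closed, for each finite closed $B\subseteq\C$, defines an invariant global extension of $\tp(a)$. So $T$ is extremely amenable. Also, $R$ does not contribute to $\delta$, so a new point can have any $R$-neighbors in a finite closed set. Therefore $S_{\{R\}}(\C)=2^\C$. It follows that $\TT^\C$, where $\TT=\mathbb R/\mathbb Z$, is admissible, being a factor of $(2^\C)^\omega$.

We now choose the arities and weights, together with non-empty structures $B_n\in\K$ using only $R$ and the $R_i$ with $i<n$. By bookkeeping, we arrange that every non-empty member of $\K$ is isomorphic to some $B_n$. Given $B_n$, choose $\nu_n>\delta(B_n)$ so large that, with $m_n=2\nu_n+2$, the number $m_n|B_n|$ is less than $2^{\nu_n}$ and greater than all earlier arities. Give $R_n$ arity $m_n|B_n|$ and weight $\lambda_n=m_n\delta(B_n)-\nu_n$.

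Let $\Gamma_n$ be the disjoint union of $m_n$ copies of $B_n$, called \emph{blocks}, together with one $R_n$-tuple, called the \emph{top tuple}, which enumerates the blocks one after another. Then $\delta(\Gamma_n)=\nu_n$, $\Gamma_n\in\K$, and each block is closed in $\Gamma_n$. A \emph{gadget} in a structure is a substructure isomorphic to some $\Gamma_n$.

\begin{claim*}
For every $A\in\K$ there is $h\colon A\to\mathbb Z$ such that each gadget in $A$ has distinct blocks $P,P'$ and an isomorphism $f\colon P\to P'$ with $h\circ f=h+1$ on $P$.
\end{claim*}

\begin{proof}
We use induction on $|A|$. If $A$ has no gadgets, take $h=0$. Otherwise let $\Gamma^1,\dots,\Gamma^l$ be the gadgets maximal under inclusion. Let $A_t$ consist of the points and the related tuples which lie in at least $t$ of them. This is a substructure of $A$ with possibly some tuples omitted, so $\delta(A_t)\geq0$. Counting points and tuples with multiplicity, we get
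\[
\sum_i\delta(\Gamma^i\cap A_2)=\delta(A_2)+\sum_{t\geq2}\delta(A_t)\leq2\sum_{t\geq1}\delta(A_t)=2\sum_i\delta(\Gamma^i).
\]
So some maximal gadget $\Gamma\cong\Gamma_n$ satisfies $\delta(\Gamma\cap A_2)\leq2\nu_n$. By maximality, its top tuple is not in $A_2$. Hence each block meeting $A_2$ contributes at least $1$ to $\delta(\Gamma\cap A_2)$. As there are $2\nu_n+2$ blocks, two of them, $P$ and $P'$, are disjoint from all other maximal gadgets.

Define $h$ on $A\setminus(P\cup P')$ and on $P$ by induction. Fix an isomorphism $f\colon P\to P'$, and put $h\circ f=h+1$ on $P$. A gadget meeting $P\cup P'$ is contained in $\Gamma$. If it is not $\Gamma$, then its top tuple lies in one block of $\Gamma$, so the gadget is contained in $P$ or in $P'$. In every case the requirement is met.
\end{proof}

Fix $\alpha\in\TT$ of infinite order. Let $Z$ be the set of all $h\in\TT^\C$ such that each gadget in $\C$ has distinct blocks $P,P'$ and an isomorphism $f\colon P\to P'$ with $h\circ f=h+\alpha$ on $P$. This set is closed and $G$-invariant. It is non-empty by the claim and compactness. Let $Z_0\subseteq Z$ be a minimal subflow, and let $h\in Z_0$.

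Take a non-empty finite closed $B\subseteq\C$, say $B\cong B_n$, and a closed copy of $\Gamma_n$ in $\C$. Its blocks $P,P'$ given by the definition of $Z$ are closed in $\C$. So there are $g,g'\in G$ with $gP=B$ and $g'\circ f=g$ on $P$. Then $g'h=gh+\alpha$ on $B$. As $B$ was arbitrary, compactness shows that $Z_0$ meets $Z_0+\alpha$. Both are minimal subflows, so they are equal. Consequently $Z_0+\theta=Z_0$ for every $\theta\in\TT$.

Take $z\in uZ_0$. Rotations commute with $E$, so $z+\TT\subseteq uZ_0=Kz$. Hence $D=\{k\in K:kz\in z+\TT\}$ is a subgroup of $K$, and the equation $kz=z+\chi(k)$ defines a surjective homomorphism $\chi\colon D\to\TT$. For closed $C\subseteq\TT$, apply Lemma \ref{l:closed} to the relation $\{(z',z'+\theta):z'\in Z_0,\ \theta\in C\}$. It shows that $\chi^{-1}[C]$ is closed in $K$. So a closed subgroup of $K$ maps continuously onto the circle, and $K$ is not profinite.
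\end{example}

The bound in Proposition \ref{p:finite} depends on $\Delta$. We do not know whether this dependence is needed for Ramsey degrees.

\begin{question}
Let $T$ be $\aleph_0$-categorical with NIP, and fix $p\in S_y(T)$. Are the Ramsey degrees of the flows $S_{r,\Delta}(p)$ bounded independently of $r$ and $\Delta$?
\end{question}

Example \ref{ex:circle} does not tell us whether the circle survives in the canonical Hausdorff quotient.

\begin{question}
Is $K/H(K)$ profinite for every $\aleph_0$-categorical theory?
\end{question}

\end{document}
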